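\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\setcounter{tocdepth}{1}

\title[Monge-Amp\`ere equations in big classes]{A short solution of the Monge-Amp\`ere equation in a big cohomology class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Boucksom, Eyssidieux, Guedj and Zeriahi that every non-pluripolar measure of the right mass is the Monge-Amp\`ere measure of exactly one positive current in a given big class. Ekeland's principle, applied on the space of continuous functions, solves the equation up to an error which is small in total variation, and a $\limsup$ of such approximate solutions is an exact one. Uniqueness is reduced to the case of two solutions with bounded difference, where it follows from the Cauchy-Schwarz inequality.
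\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$. The purpose of this note is to give a short and self-contained proof of the following result, which is Theorem A of~\cite{BEGZ}.

\begin{thmA}
Let $\a\in H^{1,1}(X,\R)$ be big, and let $\mu$ be a positive measure of total mass $\vol(\a)$ which vanishes on pluripolar sets. Then the equation
$$\langle T^n\rangle=\mu$$
has one and only one solution among the closed positive $(1,1)$-currents $T\in\a$.
\end{thmA}

Here $\langle T^n\rangle$ is the non-pluripolar product, whose definition is recalled below. For a K\"ahler class, existence is due to Guedj and Zeriahi~\cite{GZ07} and uniqueness to Dinew~\cite{Din2}. The proof in~\cite{BEGZ} deduces existence from the K\"ahler case, and thus from Yau's theorem, and it adapts Dinew's argument for uniqueness. A variational proof of existence was later found by Berman, Boucksom, Guedj and Zeriahi~\cite{BBGZ}, see also~\cite{GZ17,DDL23}. It produces a maximizer in a space of finite energy potentials for well-behaved measures, and reaches the general case by a further approximation.

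\smallskip

We use the same energy functional, but we never show that an extremum is attained. Fix a smooth form $\theta\in\a$, and for $h\in C^0(X)$ let $P(h)$ be the largest $\theta$-psh function below $h$. The measure $\langle(\theta+dd^cP(h))^n\rangle$ is the gradient of a function of $h$, and the norm dual to the sup-norm is the total variation $\|\cdot\|$. Ekeland's principle therefore leads to the following statement.

\begin{thmB}
Let $\a$ and $\mu$ be as in Theorem A. For each $\e>0$ there is $h\in C^0(X)$ such that
$$\left\|\langle(\theta+dd^cP(h))^n\rangle-\mu\right\|\le\e.$$
\end{thmB}

Convergence in total variation is so strong that the existence of an exact solution follows in a few lines, with no estimate on the potentials.

\smallskip

For uniqueness we go back to the method of Calabi and B\l ocki~\cite{Blo}. The obstacle is that solutions may have infinite energy. But the maximum of two solutions is a solution, so it is enough to compare solutions whose \emph{difference} is bounded, and for those all the relevant integrals are finite.

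\smallskip

The only results used without proof are listed in~\S\ref{sec:back}: local Bedford-Taylor theory, the existence of a K\"ahler current with analytic singularities, and Ekeland's principle. In particular no result of~\cite{BEGZ} is assumed. The regularity theorems of~\cite{BEGZ} are not discussed here. Section~1 establishes what we need about non-pluripolar products, Section~2 deals with the energy and with envelopes, and Section~3 proves the two theorems. The origin of the ideas is detailed in~\S\ref{sec:compare}.

\section{Non-pluripolar products in a big class}

\subsection{Background}\label{sec:back}
For a $\theta$-psh function $u$ (never identically $-\infty$) we write $T_u:=\theta+dd^cu$. Every closed positive current in $\a$ has this form. We recall that the $\theta$-psh functions with $\sup_Xu=0$ form a bounded subset of $L^1(X)$. Let $V$ be the largest non-positive $\theta$-psh function, so that $u\le V+\sup_Xu$ for all $u$. One says that $u$ has \emph{minimal singularities} if $u\ge V-C$ for some constant $C$.

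Since $\a$ is big, Demailly's regularization theorem~\cite{Dem} provides a $\theta$-psh function $\rho_0\le0$ and a proper analytic subset $Z\subset X$ such that $T_{\rho_0}$ dominates a K\"ahler form, $\rho_0=-\infty$ on $Z$, and $\rho_0$ is smooth on the connected open set $\Omega:=X\setminus Z$. Put $\rho:=(1+\delta)\rho_0$ with $\delta>0$ small. Then, for some K\"ahler form $\omega$,
\begin{equation}\label{equ:rho}
T_\rho\ge\omega\qquad\text{and}\qquad\rho-V\le\delta\rho_0\ \text{ on }\Omega.
\end{equation}
Functions with minimal singularities are locally bounded on $\Omega$. We also fix $A>0$ with $\theta\le A\omega$.

\smallskip

We use the following properties of the Bedford-Taylor products of locally bounded psh functions on a complex manifold (\cite{BT82,BT87}, see also~\cite{GZ17}).
\begin{itemize}
\item[(BT1)] The measure $dd^cu_1\wedge\dots\wedge dd^cu_n$ is positive, symmetric and multilinear, and it vanishes on pluripolar sets. Its restriction to a plurifine open set $O$ depends only on the restrictions of the $u_i$ to $O$. Finite intersections of sets $\{u>v\}$, with $u,v$ quasi-psh, are plurifine open.
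\item[(BT2)] This measure is weakly continuous along locally uniformly bounded sequences which decrease, increase almost everywhere, or converge uniformly.
\item[(BT3)] Let $S$ be a product of $n-1$ factors, and let $f,g$ be, locally, differences of bounded psh functions. The measure $df\wedge d^cg\wedge S$ is bilinear and symmetric in $(f,g)$, and positive for $f=g$. If $f$ has compact support, then $\int dd^cf\wedge S=0$ and $-\int f\,dd^cg\wedge S=\int df\wedge d^cg\wedge S$.
\item[(BT4)] If $u$ is bounded and psh near a closed ball $\overline B$, there is a bounded psh function $\tilde u\ge u$ which equals $u$ outside $B$ and satisfies $(dd^c\tilde u)^n=0$ on $B$.
\end{itemize}

Finally, \emph{Ekeland's principle}~\cite{Eke} states that if $\Phi$ is continuous and bounded below on a Banach space and $\e>0$, then there is a point $h$ such that $\Phi(h')\ge\Phi(h)-\e\|h'-h\|$ for all $h'$.

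\subsection{Products and their masses}
Set $u^{(k)}:=\max(u,V-k)$. Given $\theta$-psh functions $u_1,\dots,u_n$, the measures
$$\one_{\bigcap_i\{u_i>V-k\}}\,T_{u_1^{(k)}}\wedge\dots\wedge T_{u_n^{(k)}}$$
on $\Omega$ increase with $k$, by (BT1). Their limit, extended by zero to $X$, is the \emph{non-pluripolar product}. We drop the brackets and denote it by $T_{u_1}\wedge\dots\wedge T_{u_n}$, and we set $\MA(u):=T_u^n$. It follows at once from (BT1) that this product vanishes on pluripolar sets, is symmetric, is local in the plurifine topology, and is affine in each $u_i$. For functions with minimal singularities it is the Bedford-Taylor product on $\Omega$. No measure considered below charges $Z$, so all sets and functions may be restricted to $\Omega$.

The \emph{volume} of $\a$ is $\vol(\a):=\int_X\MA(V)$. It is finite, because on $\{V>-k\}$ we have $\MA(V)\le(A\omega+dd^c\max(V,-k))^n$, a measure of mass $A^n\int_X\omega^n$. We let $\cE$ be the set of $\theta$-psh functions of \emph{full mass}, i.e.\ with $\int_X\MA(u)=\vol(\a)$.

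\smallskip

A single approximation reduces all our global computations to (BT3). Let $\f$ have minimal singularities; we take $\f=V$ except in the proof of Proposition~\ref{pro:mass}. For a $\theta$-psh function $u$ and $k\ge2$ set
$$u^{[k]}:=\max\left((1-\tfrac1k)u+\tfrac1k\rho,\ \f-k\right).$$
This function has minimal singularities and the following properties.
\begin{itemize}
\item[(a)] $u^{[k]}=\f-k$ outside a compact subset of $\Omega$. Indeed $u-\f$ is bounded above, while $\rho-\f$ tends to $-\infty$ near $Z$ by~\eqref{equ:rho}.
\item[(b)] $u^{[k]}=(1-\frac1k)u+\frac1k\rho$ on the plurifine open set $O_k(u)$ where the right-hand side exceeds $\f-k$. Each point of $\Omega\cap\{u>-\infty\}$ lies in $O_k(u)$ for all large $k$.
\end{itemize}
Let $\nu:=T_{u_1}\wedge\dots\wedge T_{u_n}$, and let $\nu_k$ be obtained from $\nu$ by replacing some or all of the $u_i$ by $u_i^{[k]}$. Using (b) and discarding the terms which contain $T_\rho$, we get
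\begin{equation}\label{equ:lower}
\nu_k\ge g_k\nu,\qquad\text{where } g_k:=(1-\tfrac1k)^n\one_{\bigcap_iO_k(u_i)}\to1\quad\nu\text{-a.e.}
\end{equation}

\begin{pro}\label{pro:mass}
We have $\int_XT_{u_1}\wedge\dots\wedge T_{u_n}\le\vol(\a)$ for all $\theta$-psh functions $u_i$, and $\cE$ contains the functions with minimal singularities.
\end{pro}

\begin{proof}
Assume that $\MA(\f)$ has finite mass, and replace all the $u_i$. Then $\nu_k-\MA(\f)$ is a telescoping sum of terms $dd^c(u_i^{[k]}-\f+k)\wedge S_i$, each of which has integral zero by (a) and (BT3). Thus $\nu_k(X)=\int_X\MA(\f)$, and~\eqref{equ:lower} gives $\nu(X)\le\int_X\MA(\f)$ by Fatou's lemma.

The choice $\f=V$ proves the first assertion. In particular every $\f$ with minimal singularities has mass at most $\vol(\a)$, and applying the above to this $\f$ and to $u_1=\dots=u_n=V$ gives the opposite inequality.
\end{proof}

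\begin{pro}\label{pro:mixed}
If $u_1,\dots,u_n\in\cE$, then $\nu(X)=\vol(\a)$ and $\|\nu_k-\nu\|\to0$.
\end{pro}

\begin{proof}
We may assume $u_i\le V$. Let us show that $u:=\frac1n\sum_iu_i$ belongs to $\cE$. The function $w_k:=\frac12(u^{(4k)}+V)$ satisfies $V-2k\le w_k\le V$. Hence $\max(u_i,w_k-k)$ equals $w_k-k$ on $\{u_i<V-3k\}$ and equals $u_i$ on $\{u_i>V-k\}$. These sets are disjoint, so locality and Proposition~\ref{pro:mass} give
$$\int_{\{u_i<V-3k\}}\MA(w_k)\le\vol(\a)-\int_{\{u_i>V-k\}}\MA(u_i),$$
which tends to $0$ since $u_i\in\cE$. Now $\MA(u^{(4k)})\le2^n\MA(w_k)$, and the set $\{u\le V-4k\}$ is covered by the sets $\{u_i<V-3k\}$. Its mass for $\MA(u^{(4k)})$ thus tends to $0$. As $u^{(4k)}\in\cE$, we get $u\in\cE$.

The measure $\MA(u)$ is the average of the $n^n$ products $T_{u_{i_1}}\wedge\dots\wedge T_{u_{i_n}}$. None of them has mass greater than $\vol(\a)$, so all of them, including $\nu$, have mass exactly $\vol(\a)$. The same conclusion applies to $\nu_k$, and~\eqref{equ:lower} yields
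$$\|\nu_k-\nu\|\le(\nu_k-g_k\nu)(X)+(\nu-g_k\nu)(X)=2\int_X(1-g_k)\,d\nu\to0.\qedhere$$
\end{proof}

\subsection{Integration by parts}
By a \emph{bounded difference} we mean $f=u-v$, where $u,v\in\cE$ satisfy $v-C\le u\le v+C$ for some $C$. This is a bounded function defined outside a pluripolar set. Inside a product, $dd^cf$ stands for $T_u-T_v$. Given two bounded differences $f,g$ and $S=T_{w_1}\wedge\dots\wedge T_{w_{n-1}}$ with $w_i\in\cE$, we set
$$D_S(f,g):=-\int_Xf\,dd^cg\wedge S.$$

\begin{pro}\label{pro:ibp}
With this notation, the following holds.
\begin{itemize}
\item[(i)] We have $D_S(f,g)=D_S(g,f)$, $D_S(f,f)\ge0$ and
$$D_S(f,g)^2\le D_S(f,f)\,D_S(g,g).$$
\item[(ii)] If $D_{T_w^{n-1}}(f,f)=0$ for all $w$ with minimal singularities, then $f$ is constant.
\end{itemize}
\end{pro}

\begin{proof}
Set $f_k:=u^{[k]}-v^{[k]}$, and define $g_k$ and $S_k$ in the same way. Then $|f_k|\le C$, the support of $f_k$ is compact in $\Omega$ by (a), and $f_k\to f$ outside a pluripolar set by (b). Proposition~\ref{pro:mixed} shows that $dd^cg_k\wedge S_k\to dd^cg\wedge S$ in total variation. By (BT3) and dominated convergence,
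\begin{equation}\label{equ:limit}
D_S(f,g)=\lim_{k\to\infty}\int_\Omega df_k\wedge d^cg_k\wedge S_k.
\end{equation}
The three properties in (i) hold for the integrals on the right, hence in the limit.

For (ii), take $w=\max(\rho,V-m)$ and $S=T_w^{n-1}$. On the open set $U_m:=\{\rho>-m\}$ we have $w^{[k]}=\rho$ for $k\ge m$, so that $S_k=T_\rho^{n-1}\ge\omega^{n-1}$ there. By~\eqref{equ:limit}, $df_k\to0$ in $L^2(U_m)$. Since $f_k\to f$ in $L^1$, we get $df=0$ on $U_m$. These sets exhaust the connected set $\Omega$. Hence $u=v+c$ almost everywhere, and therefore everywhere, for some $c\in\R$.
\end{proof}

\subsection{Subsolutions}
For a finite positive measure $\sigma$ vanishing on pluripolar sets, let $\Sub(\sigma)$ be the set of $\theta$-psh functions $u$ with $\MA(u)\ge\sigma$.

\begin{lem}\label{lem:sub}
The set $\Sub(\sigma)$ is stable under decreasing limits which are not identically $-\infty$. It contains $(\sup_ju_j)^*$ for every finite or countable family $u_j\in\Sub(\sigma)$ which is uniformly bounded above.
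\end{lem}

\begin{proof}
Suppose first that $u_j\in\Sub(\sigma)$ decreases, or increases almost everywhere, to a $\theta$-psh function $u$. Let $G_k:=\{u>V-k\}\cap\{u_1>V-k\}$. All the $u_j$ exceed $V-k$ on $G_k$, so $\MA(u_j^{(k)})\ge\one_{G_k}\sigma$ by locality. By (BT2) on $\Omega$ we get $\MA(u^{(k)})\ge\one_{G_k}\sigma$, and by locality again $\MA(u)\ge\one_{G_k}\sigma$. Letting $k\to\infty$ gives $u\in\Sub(\sigma)$.

It remains to treat $\max(u,v)$ for $u,v\in\Sub(\sigma)$. We have $\sigma\{u=v+t\}=0$ for all but countably many $t\in\R$. For such $t$, locality on $\{u>v+t\}$ and on $\{u<v+t\}$ shows that $\max(u,v+t)\in\Sub(\sigma)$. Now let $t$ decrease to $0$.
\end{proof}

\section{Energy and envelopes}

\subsection{The Aubin-Mabuchi energy}
For $u$ with minimal singularities, set
$$E(u):=\frac1{n+1}\sum_{j=0}^n\int_X(u-V)\,T_u^j\wedge T_V^{n-j}.$$

\begin{lem}\label{lem:energy}
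If $u$ and $v$ have minimal singularities, then
$$\int_X(v-u)\MA(v)\le E(v)-E(u)\le\int_X(v-u)\MA(u).$$
\end{lem}

\begin{proof}
Put $f:=v-u$, $u_t:=u+tf$ and $a_j(t):=\int_Xf\,T_{u_t}^j\wedge T_V^{n-j}$ for $0\le t\le1$. The function $E(u_t)$ is a polynomial in $t$. By the symmetry in Proposition~\ref{pro:ibp}, the derivative of $\int_X(u_t-V)T_{u_t}^j\wedge T_V^{n-j}$ is $a_j+j(a_j-a_{j-1})$. Summing over $j$ gives
$$\frac d{dt}E(u_t)=a_n(t)=\int_Xf\,\MA(u_t).$$
Moreover $a_n'(t)=-nD_{T_{u_t}^{n-1}}(f,f)\le0$, so $a_n(1)\le E(v)-E(u)\le a_n(0)$.
\end{proof}

\subsection{Envelopes of continuous functions}
For $h\in C^0(X)$ let $P(h)$ be the supremum of the $\theta$-psh functions $u\le h$. It is $\theta$-psh, since its upper regularization still lies below $h$. Clearly $P(0)=V$ and $P(h)\le P(h')+\|h-h'\|_\infty$. So $P(h)$ has minimal singularities, and $E\circ P$ is Lipschitz on $C^0(X)$ by Lemma~\ref{lem:energy}.

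\begin{lem}\label{lem:contact}
The measure $\MA(P(h))$ is carried by $\{P(h)=h\}$.
\end{lem}

\begin{proof}
Let $u:=P(h)$ and let $x\in\Omega$ satisfy $u(x)<h(x)$. Write $\theta=dd^cq$ near $x$, with $q$ smooth. Since $u$ is upper semicontinuous, $\sup_{\overline B}(u+q)<\inf_{\overline B}(h+q)$ for a small ball $B\Subset\Omega$ around $x$. Applying (BT4) to $u+q$, we get a $\theta$-psh function $\tilde u\ge u$, equal to $u$ outside $B$, with $\MA(\tilde u)=0$ on $B$. The maximum principle gives $\tilde u\le h$, and so $\tilde u=u$.
\end{proof}

\section{Solving the equation}

From now on $\mu$ is as in Theorem A. By Proposition~\ref{pro:mass}, an inequality $\MA(u)\ge\mu$ is automatically an equality. Thus \emph{the solutions of $\MA(u)=\mu$ are exactly the elements of $\Sub(\mu)$}, and they belong to $\cE$.

\subsection{Approximate solutions}
Consider the continuous function
$$F(h):=\int_Xh\,d\mu-E(P(h)),\qquad h\in C^0(X).$$
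It need not be bounded below, but the hypothesis on $\mu$ gives the following substitute.

\begin{lem}\label{lem:sublinear}
For each $\e>0$, the function $F+\e\|\cdot\|_\infty$ is bounded below.
\end{lem}

\begin{proof}
We claim that there is $C>0$ such that $\mu\{u<-C\}\le\e/2$ for all $\theta$-psh functions $u$ with $\sup_Xu=0$. Otherwise we find such functions $u_j$ with $\mu\{u_j<-2^j\}>\e/2$. They are bounded in $L^1(X)$, so $\sum_{j\ge1}2^{-j}u_j$ is an $A\omega$-psh function, not identically $-\infty$. It equals $-\infty$ at each point lying in infinitely many of the sets $\{u_j<-2^j\}$. These points form a set of $\mu$-measure at least $\e/2$, a contradiction.

Now let $h\in C^0(X)$, $u:=P(h)$ and $s:=\sup_Xu\le\|h\|_\infty$. Since $u\le V+s$ and $E(V)=0$, Lemma~\ref{lem:energy} gives $E(u)\le s\vol(\a)=s\,\mu(X)$. The function $h-s$ is at least $u-s$, and also at least $-2\|h\|_\infty$. Therefore
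$$F(h)\ge\int_X(h-s)\,d\mu\ge-C\mu(X)-2\|h\|_\infty\,\mu\{u-s<-C\}\ge-C\mu(X)-\e\|h\|_\infty.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem B]
Ekeland's principle, applied to $F+\e\|\cdot\|_\infty$, yields $h\in C^0(X)$ such that
$$F(h')\ge F(h)-2\e\|h'-h\|_\infty\qquad\text{for all }h'\in C^0(X).$$
Let $g$ be continuous with compact support in $\Omega$ and $|g|\le1$. Set $u_t:=P(h+tg)$ for $t\ge0$. We have $u_0\le h$ everywhere, and $u_t=h+tg$ almost everywhere for $\MA(u_t)$ by Lemma~\ref{lem:contact}. Lemma~\ref{lem:energy} and the choice of $h$ then give
$$t\int_Xg\,\MA(u_t)\le\int_X(u_t-u_0)\MA(u_t)\le E(u_t)-E(u_0)\le t\int_Xg\,d\mu+2\e t.$$
Divide by $t$ and let $t\to0$. Since $|u_t-u_0|\le t$ on $\Omega$, (BT2) shows that
$$\int_Xg\,\MA(u_0)-\int_Xg\,d\mu\le2\e.$$
Both measures are carried by $\Omega$, so the supremum of the left-hand side over all such $g$ is $\|\MA(P(h))-\mu\|$. As $\e$ is arbitrary, the theorem follows.
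\end{proof}

\subsection{Existence}
By Theorem B there are $\theta$-psh functions $u_j$ with $\sup_Xu_j=0$ and $\|\MA(u_j)-\mu\|\le2^{-j}$. The measures
$$\mu_j:=\Big(\mu-\sum_{i\ge j}|\MA(u_i)-\mu|\Big)^+$$
satisfy $\mu_j\le\mu$ and $\|\mu-\mu_j\|\le2^{1-j}$, and $u_i\in\Sub(\mu_j)$ for all $i\ge j$.

The functions $v_l:=(\sup_{i\ge l}u_i)^*$ decrease to a function $u$. The compact sets $\{v_l\ge0\}$ are non-empty and nested, so $u$ is not identically $-\infty$. By Lemma~\ref{lem:sub}, $v_l\in\Sub(\mu_j)$ for $l\ge j$, and then $u\in\Sub(\mu_j)$. Letting $j\to\infty$ we get $\MA(u)\ge\mu$. Hence $T_u$ solves the equation of Theorem A.

\subsection{Uniqueness}
Let $\MA(u)=\MA(v)=\mu$. We must show that $T_u=T_v$.

\smallskip

\noindent{\bf Step 1}. Assume first that $f:=u-v$ is bounded. Fix $w$ with minimal singularities. We prove by induction on $m=0,\dots,n-1$ that
\begin{equation}\label{equ:null}
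D_S(f,f)=0\quad\text{for all }S=T_u^a\wedge T_v^b\wedge T_w^m\text{ with }a+b+m=n-1.
\end{equation}
The case $m=0$ follows from the identity
$$0=\int_Xf\,(\MA(v)-\MA(u))=\sum_{a+b=n-1}D_{T_u^a\wedge T_v^b}(f,f),$$
in which every term is non-negative.

Assume~\eqref{equ:null} for some $m\le n-2$, and let $R=T_u^a\wedge T_v^b\wedge T_w^m$ with $a+b+m=n-2$. The function $g:=w-u^{[k]}$ is a bounded difference, and expanding the products gives
\begin{align*}
D_{T_w\wedge R}(f,f)-D_{T_{u^{[k]}}\wedge R}(f,f)&=-\int_Xf\,dd^cf\wedge dd^cg\wedge R\\
&=D_{T_u\wedge R}(f,g)-D_{T_v\wedge R}(f,g).
\end{align*}
The last two terms vanish, by the induction hypothesis and the Cauchy-Schwarz inequality of Proposition~\ref{pro:ibp}. Since $f$ is bounded, Proposition~\ref{pro:mixed} allows us to let $k\to\infty$, and we obtain
$$D_{T_w\wedge R}(f,f)=D_{T_u\wedge R}(f,f)=0.$$
This is~\eqref{equ:null} for $m+1$. The case $m=n-1$ and Proposition~\ref{pro:ibp}\,(ii) show that $f$ is constant.

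\smallskip

\noindent{\bf Step 2}. In general, $\max(u,v+t)$ is a solution for every $t\in\R$, by Lemma~\ref{lem:sub}. Any two of these solutions have a bounded difference. By Step 1, the current
$$\theta+dd^c\max(u,v+t)=\theta+dd^c\max(u-t,v)$$
does not depend on $t$. It tends to $T_u$ as $t\to-\infty$ and to $T_v$ as $t\to+\infty$. So $T_u=T_v$, and Theorem A is proved.\qed

\subsection{Relation to earlier work}\label{sec:compare}
\mbox{}

\smallskip

\noindent{\bf Preliminaries.} The statements of Sections 1 and 2 are essentially known; we proved them to keep the argument self-contained. Propositions~\ref{pro:mass} and~\ref{pro:mixed} go back to~\cite{GZ07,BEGZ}, and so do the perturbation by a function with poles along $Z$, the comparison of sublevel sets and the polarization used in their proofs. Integration by parts is due to~\cite{BEGZ} for small unbounded locus and to Xia~\cite{Xia} in general, and Lu~\cite{Lu} proved it by truncation. Lemma~\ref{lem:sub} is a form of results in~\cite{GZ07,BEGZ,DDL21}. For Lemmas~\ref{lem:energy} and~\ref{lem:contact} see~\cite{BT82,BB}.

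\smallskip

\noindent{\bf Existence.} The derivative of $E\circ P$ was computed by Berman and Boucksom~\cite{BB}, and the short way of estimating it used in the proof of Theorem B is that of Lu and Nguyen~\cite{LN15}. Its application to Monge-Amp\`ere equations, modelled on Aleksandrov's work, comes from~\cite{BBGZ}. The closest statement to Theorem B that we know is in~\cite{BBGZ,BJ}: if $\mu$ has finite energy, the Monge-Amp\`ere measures of a maximizing sequence converge to $\mu$, weakly and in energy. In convex analysis, the norm density of gradients is the Br\o ndsted-Rockafellar theorem~\cite{BR}. We have not found this principle used for the present equation.

It replaces several steps of the variational proof: the extension of $E$ to potentials of finite energy, the semicontinuity of the functional on that space, the differentiation of envelopes of unbounded obstacles, and the decomposition of $\mu$ through Rainwater's theorem which goes back to Cegrell~\cite{Ceg}. No capacity or weighted energy appears, and the only Monge-Amp\`ere equation assumed to be solvable is the homogeneous one in (BT4).

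\smallskip

\noindent{\bf Uniqueness.} The proofs in~\cite{Din2,BEGZ} rely on the existence theorem and on Dinew's inequality for mixed Monge-Amp\`ere measures~\cite{Din1}. Neither is needed here. Lu and Nguyen~\cite{LN19} gave another proof, based on envelopes, in which the maximum of two solutions also plays a part. The induction in Step 1 is B\l ocki's~\cite{Blo}, who treated bounded potentials. It was extended to finite energy in~\cite{GZ07,BBGZ}, and to all potentials of full mass by Do and Vu~\cite{DV}, as a consequence of weighted stability estimates. The work of Do and Vu is the closest to our argument, their bounded weights being the counterpart of Step 2. We can dispense with the estimates because $D_S(f,f)=0$ forces $D_S(f,g)=0$ however large $g$ is.

\end{document}
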